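\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}{Remark}

\newenvironment{hyp}[1]
{\begin{enumerate}[label=(\textsf{#1}-\arabic*),series=hyp#1]}
{\end{enumerate}}

\newcommand{\sX}{\mathsf{X}}
\newcommand{\sY}{\mathsf{Y}}
\newcommand{\sU}{\mathsf{U}}
\newcommand{\sV}{\mathsf{V}}
\newcommand{\sZ}{\mathsf{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\thv}{{\theta_\star}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
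\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\rD}{\mathrm{D}}
\newcommand{\rE}{\mathrm{E}}
\newcommand{\as}{\text{-a.s.}}

\begin{document}

\title[A short proof of identifiability criteria]{A short proof of the
identifiability criteria for observation-driven models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Douc, Roueff and Sim determined when two parameters of an
observation-driven model yield the same observations in law, and deduced
that a linear model is identifiable exactly when two polynomials are
coprime. We give short, self-contained proofs of both results. They start
from the fact that a parameter is equivalent to the true one if and only
if it has the same observation kernel and the true stationary trajectory
obeys its recursion. For general link functions, an induction on the
support of the stationary state then gives the first result. For linear
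ones, the question becomes whether the lagged variables are collinear,
and a single eigenvector settles it. Vector-valued models and exogenous
covariates need no separate treatment, and the identifiability criteria
hold without any moment condition.
\end{abstract}

\subjclass[2020]{Primary: 62M10; Secondary: 60J05, 62F12.}
\keywords{identifiability, observation-driven models, GARCH, coprime polynomials}

\maketitle

\section{Introduction}

In an observation-driven model (ODM), in the terminology of
\cite{cox}, each observation is drawn from a distribution indexed by a
hidden variable, which is then updated by a deterministic link function.
GARCH models and Poisson autoregressions are the best known instances.
Consistent estimation in such a model is only possible if the
distribution of the observations determines the parameter.

For GARCH$(p,q)$, this was established in \cite{bhk,fz} under a
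coprimality condition, by expanding the volatility as a series in the
past observations and identifying its coefficients. Other particular
models are treated in \cite{dl,ddm,nl}. The general answer is due to
Douc, Roueff and Sim \cite{drs}. Their main result in the general setting
\cite[Theorem~12 and Corollary~13]{drs} says that two parameters are
equivalent if and only if their observation kernels are equal and their
link functions agree on the states reachable from the infinite past. They
deduce that coprimality is necessary and sufficient for linear models,
scalar or vector-valued \cite[Theorems~17 and~18]{drs}. This deduction
takes several steps. The recursion is solved by Fourier series for
summable inputs, a density argument reduces the problem to the equality
of two rational matrices, and this equality is analyzed with a matrix
B\'ezout identity in one direction and the Hermite normal form in the
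other.

We reprove these results as Theorems~\ref{thm:general}
and~\ref{thm:standard} below. We work throughout with the set of
parameters whose recursion is satisfied by the true stationary
trajectory. For a linear model this is a \emph{linear} condition on the
coefficients, so identifiability can only fail through an affine relation
among finitely many lagged variables. Such relations form a
finite-dimensional space, on which the time shift acts, and an eigenvalue
of this action is a common root of the two polynomials. Conversely,
dividing the recursion by a common root produces a relation. The argument
uses no series expansion, transfer function or normal form. It is the
same in all dimensions, and it does not rely on the general theorem. The
general theorem itself comes from a one-step induction on the support of
the stationary state.

Several ingredients are borrowed. The comparison of conditional
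distributions in Proposition~\ref{prop:reduction}, and the idea of using
non-degeneracy on one input at a time, come from \cite{drs}; see also
\cite{ddm}. Lemma~\ref{lem:forget} is the usual backward iteration of
contracting maps \cite{df}. Relations among lagged variables appear in
\cite{fz}, where identifiability is used to exclude them and so to show
that an information matrix is invertible; we argue in the opposite
direction. The eigenvector argument adapts the controllability test of
Hautus \cite{hautus}, written with the shift on polynomials of Fuhrmann
\cite{fuhrmann}. None of these results is assumed in the proofs.

Section~\ref{sec:prelim} sets up the model and the assumptions.
Section~\ref{sec:main} treats the general and the linear settings, and
Section~\ref{sec:appli} derives the criterion for standard linear models.
Three short auxiliary proofs are collected in Section~\ref{sec:proofs}.

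\section{Preliminaries}\label{sec:prelim}

\subsection{Definition of the models}

We write $u_{\ell:m}=(u_\ell,\dots,u_m)$. Let $\sX$ and $\sU$ be complete
separable metric spaces with their Borel $\sigma$-fields, let
$(\sY,\mathcal Y)$ and $(\sV,\mathcal V)$ be measurable spaces, and let
$p,q,r\geq1$. We are given a measurable map
$\Upsilon:\sY\times\sV\to\sU$, a probability kernel $H$ from $\sV^r$ to
$\sV$ and, for each $\theta$ in a set $\Theta$, a probability kernel
$G^\theta$ from $\sX$ to $\sY$ and a measurable link function
$\psi^\theta:\sX^p\times\sU^q\to\sX$.

\begin{definition}[ODM]
A process $(X_t,Y_t,V_t)_{t\in\ZZ}$ is a \emph{solution} for the
parameter $\theta$ if, with $U_t=\Upsilon(Y_t,V_t)$ and
$\cF_t=\sigma(X_{s+1},Y_s,V_s:s<t)$, we have for all $t$
\begin{align}
(Y_t,V_t)\mid\cF_t&\sim G^\theta(X_t;\cdot)\otimes H(V_{(t-r):(t-1)};\cdot)\;,
\nonumber\\
X_{t+1}&=\psi^\theta(X_{(t-p+1):t},U_{(t-q+1):t})\;.\label{eq:rec}
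\end{align}
The variables $X_t$ are hidden and the pairs $O_t=(Y_t,V_t)$ are observed.
\end{definition}

Models without exogenous covariates are obtained by letting $\sV$ be a
single point. We denote by $\tilde G^\theta(x,v;\cdot)$ the image of
$G^\theta(x;\cdot)\otimes H(v;\cdot)$ under $\Upsilon$. The conditional
distribution of $U_t$ given $\cF_t$ is thus
$\tilde G^\theta(X_t,V_{(t-r):(t-1)};\cdot)$.

\subsection{Iterating the link function}

Endow $\sZ=\sX^p\times\sU^{q-1}$ with the maximum metric $\delta$, and let
$Z_t=(X_{(t-p+1):t},U_{(t-q+1):(t-1)})$, which is $\cF_t$-measurable. Then
\eqref{eq:rec} reads $Z_{t+1}=\Psi^\theta_{U_t}(Z_t)$, where
\[
\Psi^\theta_u(x_{1:p},u_{1:(q-1)})
=\bigl(x_{2:p},\ \psi^\theta(x_{1:p},u_{1:(q-1)},u),\ u_{2:(q-1)},\ u\bigr)\;,
\]
the entries in $\sU$ being omitted from the output if $q=1$. For a
\emph{word} $w=w_{1:n}\in\sU^n$, set
$\Psi^\theta_w=\Psi^\theta_{w_n}\circ\dots\circ\Psi^\theta_{w_1}$; the
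empty word gives the identity. Let $L^\theta_n$ be the supremum over
$w\in\sU^n$ of the Lipschitz constant of $\Psi^\theta_w$.

\subsection{Assumptions and classes of parameters}

The following conditions are understood to hold for all
$\theta,\thv\in\Theta$.
\begin{hyp}{A}
\item\label{A:stat} There is a stationary solution for $\theta$, and its
distribution $\PP^\theta$ is unique.
\item\label{A:lip} We have $L_1^\theta<\infty$ and $L_n^\theta\to0$ as
$n\to\infty$.
\item\label{A:log} For some $z_0\in\sZ$, we have
$\EE^\thv[\ln^+\delta(z_0,\Psi^\theta_{U_0}(z_0))]<\infty$.
\item\label{A:nondeg} For every $z\in\sZ$ and every word $w$, if the set
\[
\{u\in\sU:\Psi^\theta_{(u,w)}(z)=\Psi^\thv_{(u,w)}(z)\}
\]
has probability one under some $\tilde G^\thv(x,v;\cdot)$, then it equals
$\sU$.
\end{hyp}
The next condition concerns the observation kernels alone.
\begin{hyp}{B}
\item\label{B} The $\sigma$-field $\mathcal Y$ is countably generated, and
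$G^\theta(x;\cdot)=G^\thv(x';\cdot)$ implies $x=x'$ and $G^\theta=G^\thv$.
\end{hyp}

Under \ref{A:lip} the maps $\Psi^\theta_w$ are continuous. Moreover, for a
sequence $u_{(-\infty):0}$ in $\sU$, neither the existence nor the value of
\[
\Psi^\theta\langle u_{(-\infty):0}\rangle
=\lim_{n\to\infty}\Psi^\theta_{u_{(-n):0}}(z)
\]
depends on $z$. Let $\rD^\theta$ be the set of sequences for which the
limit exists, and $\rE^\theta\subset\sZ$ the set of all these limits. We
write $X^\theta_{t+1}$ for the $p$-th entry of
$\Psi^\theta\langle U_{(-\infty):t}\rangle$.

\begin{definition}[Classes of parameters]
Let $\thv\in\Theta$.
\begin{enumerate}[label=\alph*)]
\item $[\thv]$ is the set of $\theta$ such that $(O_t)_{t\in\ZZ}$ has the
same distribution under $\PP^\theta$ and $\PP^\thv$. We call $\thv$
\emph{identifiable} if $[\thv]=\{\thv\}$.
\item $\langle\thv\rangle$ is the set of $\theta$ such that, $\PP^\thv\as$,
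\[
X_1^\theta=X_1^\thv\quad\text{and}\quad
X_1^\theta=\psi^\theta(X^\theta_{(-p+1):0},U_{(-q+1):0})\;.
\]
\item $\cR(\thv)$ is the set of $\theta$ such that \eqref{eq:rec} holds
$\PP^\thv\as$, that is, $Z_1=\Psi^\theta_{U_0}(Z_0)$ $\PP^\thv\as$
\end{enumerate}
\end{definition}

The first two classes are those of \cite{drs}. All our arguments go
through the third, which plainly contains $\thv$. The following lemma is
proved in Section~\ref{sec:proof-forget}; its second part ensures that
$X^\theta_t$ is almost surely defined.

\begin{lemma}\label{lem:forget}
Assume \ref{A:stat} and \ref{A:lip}, and let $\theta,\thv\in\Theta$.
\begin{enumerate}[label=(\roman*)]
\item\label{it:prob} If $\theta\in\cR(\thv)$, then
$\Psi^\theta_{U_{(-n):0}}(z)\to Z_1$ in $\PP^\thv$-probability for every
$z\in\sZ$.
\item\label{it:as} If \ref{A:log} holds, then
$U_{(-\infty):0}\in\rD^\theta$ $\PP^\thv\as$
\end{enumerate}
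\end{lemma}

\begin{remark}\label{rem:compare}
We compare our assumptions with those of \cite{drs}.
\begin{enumerate}[label=(\arabic*)]
\item The hypotheses of \cite[Theorem~12]{drs} imply
\ref{A:stat}--\ref{A:nondeg}. The moment condition there is \ref{A:log}
for a particular $z_0$. The Lipschitz and non-degeneracy conditions there
are imposed on the $p$-th entry of $\Psi_w$ rather than on
$\Psi_w$.\footnote{The display defining the non-degeneracy class in
\cite{drs} ends with a stray ``$=0$''. As in the proof given there, we
take the class to consist of coincidence sets.} Now each entry of
$\Psi_w(z)$ is an entry of $z$, a letter of $w$, or the $p$-th entry of
$\Psi_{w'}(z)$ for one of the $p$ longest prefixes $w'$ of $w$, and the
first case does not occur once $w$ has length at least $p\vee q$. This
gives \ref{A:lip}. It also exhibits the set in \ref{A:nondeg} as a finite
intersection of the sets considered in \cite{drs}, which gives
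\ref{A:nondeg}.
\item Countable generation of $\mathcal Y$ is used tacitly in \cite{drs}
when two conditional distributions are identified, and it cannot be
omitted. Indeed, let $\sY=[0,1]^2$, with the Borel sets on the first
factor and the countable or co-countable sets on the second. Let
$G(x;\cdot)$ be the product of the uniform distribution and the unit mass
at $x$, let $U_t$ be the first coordinate of $Y_t$, and let
$X_{t+1}=\theta X_t+(1-\theta)U_t$ with $\theta\in[0,1/2]$. The kernel is
injective in $x$. Yet the law of $X_t$ has no atoms, so the second
coordinate of $Y_t$ is trivial and all parameters are equivalent.
\end{enumerate}
\end{remark}

\section{Main results}\label{sec:main}

\subsection{General setting}

The role of $\cR(\thv)$ is explained by the next result, whose proof is in
Section~\ref{sec:proof-reduction}.

\begin{proposition}\label{prop:reduction}
Under \ref{A:stat}, \ref{A:lip} and \ref{B}, for all $\thv\in\Theta$,
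\[
[\thv]=\{\theta\in\cR(\thv):G^\theta=G^\thv\}\;.
\]
\end{proposition}

We can now prove the general theorem of \cite{drs}.

\begin{theorem}\label{thm:general}
Assume \ref{A:stat}--\ref{A:nondeg} and let $\thv\in\Theta$. Then
$X_1=X_1^\thv$ $\PP^\thv\as$, and
\begin{equation}\label{eq:general}
\langle\thv\rangle=\cR(\thv)
=\{\theta\in\Theta:\Psi^\theta_u=\Psi^\thv_u\text{ on }\rE^\thv
\text{ for all }u\in\sU\}\;.
\end{equation}
If \ref{B} also holds, then
\begin{equation}\label{eq:class}
[\thv]=\{\theta\in\Theta:G^\theta=G^\thv,\text{ and }
\Psi^\theta_u=\Psi^\thv_u\text{ on }\rE^\thv\text{ for all }u\in\sU\}\;.
\end{equation}
\end{theorem}

\begin{proof}
Almost sure statements refer to $\PP^\thv$. If $\theta\in\cR(\thv)$,
Lemma~\ref{lem:forget} gives
$Z_1=\Psi^\theta\langle U_{(-\infty):0}\rangle$ a.s., hence
$X^\theta_t=X_t$ a.s.\ for all $t$. With $\theta=\thv$, we obtain the first
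assertion and $Z_0\in\rE^\thv$ a.s. Thus $\theta\in\langle\thv\rangle$
means that $X^\theta=X$ and that \eqref{eq:rec} holds a.s. We have just
seen that the latter implies the former, so
$\langle\thv\rangle=\cR(\thv)$. Also, since $Z_0\in\rE^\thv$ a.s., the last
set in \eqref{eq:general} is contained in $\cR(\thv)$.

Conversely, let $\theta\in\cR(\thv)$, and let $K$ be the support of the
common law of $Z_0$ and $Z_1$. It has probability one because $\sZ$ is
separable. We claim that
\begin{equation}\label{eq:words}
\Psi^\theta_w=\Psi^\thv_w\quad\text{on $K$, for every word $w$.}
\end{equation}
This is trivial for the empty word. If it holds for $w$, then a.s.
\[
\Psi^\theta_{(U_0,w)}(Z_0)=\Psi^\theta_w(Z_1)=\Psi^\thv_w(Z_1)
=\Psi^\thv_{(U_0,w)}(Z_0)\;.
\]
Conditioning on $\cF_0$ and applying \ref{A:nondeg}, we get
$\Psi^\theta_{(u,w)}(Z_0)=\Psi^\thv_{(u,w)}(Z_0)$ a.s.\ for every
$u\in\sU$. The set where these two continuous maps agree is closed and has
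probability one, so it contains $K$. This proves \eqref{eq:words} by
induction on the length of $w$.

Fix $z\in K$ and $u\in\sU$. Applying \eqref{eq:words} to $w$ and to
$(w,u)$ shows that $\Psi^\theta_u$ and $\Psi^\thv_u$ agree at every point
$\Psi^\thv_w(z)$. Each element of $\rE^\thv$ is a limit of such points, so
they agree on $\rE^\thv$. This proves \eqref{eq:general}, and
\eqref{eq:class} follows from Proposition~\ref{prop:reduction}.
\end{proof}

\begin{remark}
Two comments are in order.
\begin{enumerate}[label=(\arabic*)]
\item When $\sU$ is uncountable, one has to pass from an almost sure
identity for each word to a single point that serves for all words. This
step is left implicit in \cite{drs}. The support takes care of it.
\item The second equality in \eqref{eq:general}, and hence
\eqref{eq:class}, hold without \ref{A:log}. For these we only used
\ref{A:log} to place $Z_0$ in $\rE^\thv$, and by continuity its closure
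would do. The set $\rE^\thv$ is stable under every $\Psi^\thv_u$. It is
not empty, since the estimate in Section~\ref{sec:proof-forget} shows that
constant sequences belong to $\rD^\thv$. It remains to apply
Lemma~\ref{lem:forget}\ref{it:prob} with $z\in\rE^\thv$.
\end{enumerate}
\end{remark}

\subsection{Vector linear setting}

Suppose now that $\sX\subset\RR^{p'}$ and $\sU\subset\RR^{q'}$ are closed
and that the link function is affine, so that \eqref{eq:rec} takes the form
\begin{equation}\label{eq:lin}
X_t=\omega+\sum_{k=1}^pA_kX_{t-k}+\sum_{k=1}^qB_kU_{t-k}\;.
\end{equation}
The coefficients $\vartheta(\theta)=(\omega,A_{1:p},B_{1:q})$ may depend on
$\theta$ in any way. Such a model is called a VLODM, and an LODM if
$p'=q'=1$. Define the polynomial matrices
\[
P^\theta(\zeta)=\zeta^p\mathrm I_{p'}-\sum_{k=1}^pA_k\zeta^{p-k}\;,\qquad
Q^\theta(\zeta)=\sum_{k=1}^qB_k\zeta^{q-k}\;,\qquad
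R^\theta=[\,P^\theta\ \ Q^\theta\,]\;.
\]
As in \cite{drs}, we consider the following conditions, for all
$\theta\in\Theta$.
\begin{hyp}{L}
\item\label{L:stable} $P^\theta(\lambda)$ is invertible for all
$\lambda\in\CC$ with $|\lambda|\geq1$.
\item\label{L:nondeg} No $\tilde G^\theta(x,v;\cdot)$ gives probability one
to an affine hyperplane of $\RR^{q'}$.
\item\label{L:log} We have $\EE^\theta[\ln^+|U_0|]<\infty$.
\end{hyp}
They relate to the general ones as follows; see
Section~\ref{sec:proof-linear}.

\begin{lemma}\label{lem:linear}
Conditions \ref{L:stable}, \ref{L:nondeg} and \ref{L:log} imply
\ref{A:lip}, \ref{A:nondeg} and \ref{A:log}, respectively.
\end{lemma}

Let $\cN_\star$ be the vector space of all $(\omega,A_{1:p},B_{1:q})$ such
that
\[
\omega+\sum_{k=1}^pA_kX_{-k}+\sum_{k=1}^qB_kU_{-k}=0\qquad\PP^\thv\as
\]
Subtracting the equations \eqref{eq:lin} for $\theta$ and $\thv$, we see
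that
\begin{equation}\label{eq:affine}
\cR(\thv)=\{\theta\in\Theta:\vartheta(\theta)-\vartheta(\thv)\in\cN_\star\}\;.
\end{equation}
So we only have to decide when $\cN_\star$ is trivial.

\begin{theorem}\label{thm:linear}
Consider a VLODM satisfying \ref{A:stat}, \ref{L:stable} and
\ref{L:nondeg}, and let $\thv\in\Theta$. Then $\cN_\star\neq\{0\}$ if and
only if $\alpha R^\thv(\lambda)=0$ for some $\lambda\in\CC$ and some
non-zero row $\alpha\in\CC^{p'}$.
\end{theorem}

\begin{proof}
We work under $\PP^\thv$, write $R=R^\thv$, and denote the true intercept
by $\omega^\star$. Let $f=[\,a\ \ b\,]$ be a row of polynomials, where
$a=\sum_ja_j\zeta^j$ and $b=\sum_jb_j\zeta^j$ with rows
$a_j\in\CC^{p'}$ and $b_j\in\CC^{q'}$. It defines a stationary process
\[
\xi_t(f)=\sum_ja_jX_{t-p+j}-\sum_jb_jU_{t-q+j}\;,
\]
which is linear in $f$. For every constant row $\alpha$, we have by
\eqref{eq:lin}
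\begin{equation}\label{eq:rules}
\xi_t(\zeta f)=\xi_{t+1}(f)\qquad\text{and}\qquad
\xi_t(\alpha R)=\alpha\omega^\star\quad\text{a.s.}
\end{equation}
Let $\cM$ be the finite-dimensional complex space of those $f$ for which
$\deg a<p$, $\deg b<q$ and $\xi_0(f)$ is a.s.\ constant. Taking rows, and
real and imaginary parts, shows that $\cN_\star\neq\{0\}$ if and only if
$\cM\neq\{0\}$.

\smallskip\noindent\textbf{A relation gives a root.}
Let $f\in\cM$. All the terms of $\xi_0(f)$ other than $b_{q-1}U_{-1}$ are
$\cF_{-1}$-measurable, so $b_{q-1}U_{-1}$ is conditionally constant given
$\cF_{-1}$. By \ref{L:nondeg}, $b_{q-1}=0$. It follows that
\[
Tf=\zeta f-a_{p-1}R
\]
obeys the same degree bounds as $f$, and $Tf\in\cM$ by \eqref{eq:rules}.
If $\cM\neq\{0\}$, the linear map $T:\cM\to\cM$ has an eigenvector $f$,
with eigenvalue $\lambda$ say. This means that
\[
(\zeta-\lambda)f=a_{p-1}R\;.
\]
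Since $f\neq0$ we have $a_{p-1}\neq0$, and setting $\zeta=\lambda$ gives
$a_{p-1}R(\lambda)=0$.

\smallskip\noindent\textbf{A root gives a relation.}
Suppose that $\alpha R(\lambda)=0$ with $\alpha\neq0$. Then $|\lambda|<1$
by \ref{L:stable}, and $f=\alpha R/(\zeta-\lambda)$ is a non-zero row of
polynomials obeying the degree bounds. By \eqref{eq:rules},
$\xi_{t+1}(f)=\lambda\xi_t(f)+\alpha\omega^\star$. With
$c=\alpha\omega^\star/(1-\lambda)$, we get
$\xi_n(f)-c=\lambda^n(\xi_0(f)-c)\to0$ a.s. As the law of $\xi_n(f)$ does
not depend on $n$, we conclude that $\xi_0(f)=c$ a.s., that is, $f\in\cM$.
\end{proof}

\section{Applications}\label{sec:appli}

\subsection{Standard LODMs and VLODMs}

A linear model is \emph{standard} if $\theta=(\vartheta,\varphi)$, where
$\vartheta=(\omega,A_{1:p},B_{1:q})$ and $G^\theta=G^\varphi$ depends on
$\varphi$ only. A known observation kernel corresponds to a single value of
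$\varphi$. In place of \ref{B}, which it implies, we use the following
condition.
\begin{hyp}{SL}
\item\label{SL} The $\sigma$-field $\mathcal Y$ is countably generated, and
$(\varphi,x)\mapsto G^\varphi(x;\cdot)$ is injective.
\end{hyp}
Recall that $P$ and $Q$ are \emph{left coprime} if every square polynomial
matrix dividing both on the left has a non-zero constant determinant. For
an LODM, this says that $P$ and $Q$ have no common complex root.

\begin{theorem}\label{thm:standard}
Consider a standard LODM or VLODM satisfying \ref{A:stat},
\ref{L:stable}, \ref{L:nondeg} and \ref{SL}, and let
$\thv=(\vartheta_\star,\varphi_\star)\in\Theta$.
\begin{enumerate}[label=(\roman*)]
\item If $P^\thv$ and $Q^\thv$ are left coprime, then $[\thv]=\{\thv\}$.
\item Otherwise, there is a line $I^\star$ through $\vartheta_\star$ such
that
$\{(\vartheta,\varphi_\star)\in\Theta:\vartheta\in I^\star\}\subset[\thv]$.
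\end{enumerate}
If \ref{L:log} holds too, then $[\thv]$ is also given by \eqref{eq:class}.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:linear}, Proposition~\ref{prop:reduction} and
\eqref{eq:affine},
\[
[\thv]=\{(\vartheta,\varphi_\star)\in\Theta:
\vartheta\in\vartheta_\star+\cN_\star\}\;.
\]
For an LODM, (i) and (ii) now follow at once from
Theorem~\ref{thm:linear}. The last assertion is Theorem~\ref{thm:general}.

For a VLODM, it remains to recall why left coprimality means that
$R(\lambda)=R^\thv(\lambda)$ has rank $p'$ for all $\lambda\in\CC$. If the
rank is always $p'$, the determinant of a common left divisor has no root,
so it is a non-zero constant. Conversely, as $\RR[\zeta]$ is a principal
ideal domain, the submodule of $\RR[\zeta]^{p'}$ spanned by the columns of
$R$ has $p'$ generators. They form a square matrix $D$ with $R=DC$ and
$D=RC'$ for some polynomial matrices $C,C'$. Left coprimality makes every
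$D(\lambda)$ invertible, and then $R(\lambda)$ has rank $p'$.
\end{proof}

\begin{remark}
In particular, coprimality is necessary and sufficient for identifiability
at interior points of $\Theta$. Theorem~\ref{thm:standard} contains
\cite[Theorems~17 and~18]{drs}. Assertions (i) and (ii) require neither
\ref{L:log} nor the condition $0\in\sU$, both of which are assumed there,
and exogenous covariates are allowed.
\end{remark}

\subsection{Models of order $(1,1)$}

If $p=q=1$, then $R(\lambda)=[\,\lambda\mathrm I_{p'}-A_1\ \ B_1\,]$.
Coprimality therefore fails exactly when some left eigenvector $\alpha$ of
$A_1$ satisfies $\alpha B_1=0$, and the corresponding relation says that
$\alpha X_t$ is constant. In the bivariate counterexample of
\cite[Section~5.2]{drs}, both matrices are multiples of the matrix of ones.
One can take $\alpha=(1,-1)$: the two hidden coordinates differ by a
constant, so their separate effects cannot be recovered.

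\section{Postponed proofs}\label{sec:proofs}

\subsection{Proof of Lemma~\ref{lem:forget}}\label{sec:proof-forget}

If $\theta\in\cR(\thv)$, then $Z_1=\Psi^\theta_{U_{(-n):0}}(Z_{-n})$
$\PP^\thv\as$, whence
\[
\delta\bigl(\Psi^\theta_{U_{(-n):0}}(z),Z_1\bigr)
\leq L^\theta_{n+1}\,\delta(z,Z_{-n})\;.
\]
The law of $\delta(z,Z_{-n})$ does not depend on $n$, and
\ref{it:prob} follows.

Since $L^\theta_{m+n}\leq L^\theta_mL^\theta_n$, Assumption~\ref{A:lip}
gives $L^\theta_n\leq C\rho^n$ for some $C>0$ and $\rho\in(0,1)$. With
$\eta_n=\delta(z_0,\Psi^\theta_{U_{-n}}(z_0))$, we thus have
\[
\delta\bigl(\Psi^\theta_{U_{(-n):0}}(z_0),
\Psi^\theta_{U_{(-n+1):0}}(z_0)\bigr)\leq C\rho^n\eta_n\;.
\]
The $\eta_n$ are identically distributed. By \ref{A:log} and the
Borel--Cantelli lemma, $\eta_n\leq\rho^{-n/2}$ for all large $n$,
$\PP^\thv\as$ The above bounds are then summable, and \ref{it:as} follows
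because $\sZ$ is complete.\qed

\subsection{Proof of Proposition~\ref{prop:reduction}}
\label{sec:proof-reduction}

If $\theta\in\cR(\thv)$ and $G^\theta=G^\thv$, then $\PP^\thv$ is the law
of a stationary solution for $\theta$. Hence $\PP^\thv=\PP^\theta$ by
\ref{A:stat}, and $\theta\in[\thv]$.

For the converse, take an almost surely convergent subsequence in
Lemma~\ref{lem:forget}\ref{it:prob}, applied with $\thv=\theta$. This
yields, for each $\theta$, a measurable function $h^\theta$ such that
$X_1=h^\theta(O_{(-\infty):0})$ $\PP^\theta\as$ Under $\PP^\theta$, the
conditional law of $Y_1$ given $O_{(-\infty):0}$ is therefore
$G^\theta(h^\theta(O_{(-\infty):0});\cdot)$. If $\theta\in[\thv]$, then,
$\mathcal Y$ being countably generated,
\[
G^\theta\bigl(h^\theta(O_{(-\infty):0});\cdot\bigr)
=G^\thv\bigl(h^\thv(O_{(-\infty):0});\cdot\bigr)
\]
almost surely for the common law of the observations. By \ref{B},
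$G^\theta=G^\thv$ and $h^\theta=h^\thv$ almost surely. By stationarity, the
hidden sequence is then the same function of the observations under both
parameters. So $\PP^\theta=\PP^\thv$, and in particular
$\theta\in\cR(\thv)$.\qed

\subsection{Proof of Lemma~\ref{lem:linear}}\label{sec:proof-linear}

We have $\Psi^\theta_u(z)=Mz+c(u)$, where $c$ is affine and $M$ is block
triangular. The diagonal blocks of $M$ are the companion matrix of
$P^\theta$, whose eigenvalues are the roots of $\det P^\theta$, and a
nilpotent shift. Under \ref{L:stable} we get
$L^\theta_n\leq\|M^n\|\to0$, which gives \ref{A:lip}. The set in
\ref{A:nondeg} is the zero set in $\sU$ of an affine map, so it is either
$\sU$ or contained in a hyperplane. Hence \ref{L:nondeg} gives
\ref{A:nondeg}. Finally, $\delta(z_0,\Psi^\theta_u(z_0))=O(1+|u|)$ for any
$z_0$, so \ref{L:log} gives \ref{A:log}.\qed

\end{document}
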